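\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Fisher Waves at Two Linked Loci]{A Shifting-Habitat Approach to Fisher Waves at Two Linked Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invasion of two advantageous alleles at linked loci in the classical reaction-diffusion model with additive selection and recombination. For unequal selection coefficients and every recombination rate, we decide when both alleles spread at their one-locus Fisher speeds. The criterion is necessary and sufficient, holds for all compactly supported initial data, and involves a single principal eigenvalue. Linkage never slows an allele, and at no finite recombination rate are the two speeds independent for all selection coefficients. We also compute the speeds, which may be locally determined, nonlocally pulled or locked. This classification is complete when the weaker selection coefficient or the recombination rate is at most half the stronger coefficient. For other parameters we show by an example that the invasion can be faster than its linear speed.

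Keywords: spreading speed, recombination, genetic hitchhiking, nonlocal pulling

\textbf{AMS Subject Classification (2020)}: 35K57, 35B40, 92D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Int}

The frequency $p$ of an allele with selective advantage $s_A$ in a linear habitat is classically described by
\[
p_t=dp_{xx}+s_Ap(1-p),
\]
whose solutions spread from compactly supported data at the Fisher speed $2\sqrt{ds_A}$ \cite{Fisher,KPP,AW}. This equation assumes that nothing else in the genome is under selection. Suppose that a second allele $B$, with advantage $s_B\le s_A$, invades at another locus. Then one has to follow the frequencies $p_1,\dots,p_4$ of the gametes $AB$, $Ab$, $aB$, $ab$. They satisfy
\begin{equation}\label{eq:gametes}
\partial_tp_i=d\,\partial_{xx}p_i+p_i\Big(m_i-\sum_jm_jp_j\Big)-\eta_ir_0D,\qquad D=p_1p_4-p_2p_3.
\end{equation}
Here $(m_i)=(s_A+s_B,s_A,s_B,0)$ are the fitnesses, $(\eta_i)=(1,-1,-1,1)$, $r_0>0$ is the recombination rate, and $D$ is the linkage disequilibrium \cite{Slatkin,Barton,Burger,SLB}.

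Let $p$, $q$, $u$ be the frequencies of $A$, $B$, $AB$, and put $s=s_B/s_A$, $r=r_0/s_A$. After rescaling time and space, \eqref{eq:gametes} becomes
\begin{equation}\label{eq:main}
\begin{cases}
p_t=p_{xx}+p(1-p)+sD,\\
q_t=q_{xx}+sq(1-q)+D,\\
u_t=u_{xx}+u(1+s-p-sq)-rD,
\end{cases}
\qquad D=u-pq,\quad t>0,\ x\in\R.
\end{equation}
If $D$ vanished, the alleles would spread at the speeds $2$ and $2\sqrt s$. Without diffusion the relation $D=0$ is preserved, but diffusion creates disequilibrium wherever both frequencies vary in space. The problem of this paper is the two-locus version of Fisher's: \emph{when do two linked advantageous alleles keep their Fisher speeds, and how fast do they spread otherwise?}

Work on two-locus diffusion models has mostly concerned clines. Slatkin \cite{Slatkin} and Barton \cite{Barton} studied how disequilibrium steepens them, and B\"urger \cite{Burger} quantified this for strong recombination. Su, Lam and B\"urger \cite{SLB} proved existence and stability of clines in bounded habitats. Alfaro, Griette, Roze and Sarels \cite{AGRS} treated stacked underdominant clines under a quasi-linkage equilibrium approximation. For invasions, the hitchhiking of a \emph{neutral} locus with a Fisher wave was analyzed in \cite{BEKV,AWe}, and interfering waves in finite populations in \cite{MH}. We know of no earlier theorem on the spreading speeds of \eqref{eq:main}; see Table \ref{tab:compare}. The main obstacle is that \eqref{eq:main} is not cooperative. The gametes $Ab$ and $aB$ compete, while together they produce $AB$.

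\begin{table}[ht]
\centering
\caption{Results for two-locus diffusion models.}\label{tab:compare}
\begin{tabular}{llll}
\toprule
Reference & Selection & Recombination & Object\\
\midrule
\cite{Burger} & step environment & strong & clines\\
\cite{SLB} & spatially varying & weak or strong & clines\\
\cite{AGRS} & underdominant & quasi-linkage equilibrium & stacked clines\\
\cite{BEKV,AWe} & one locus neutral & variable & genealogies\\
\midrule
This work & both advantageous & arbitrary & spreading speeds\\
\bottomrule
\end{tabular}
\end{table}

We regard the wave of $A$ as a shifting habitat for $B$. For a scalar KPP equation, a favorable zone moving ahead of a front can accelerate it. This nonlocal pulling was found by Holzer and Scheel \cite{HS} and by Girardin and Lam \cite{GL}. Lam and Yu \cite{LY} described it by the Hamilton-Jacobi method of \cite{Freidlin,ES}. Giletti, Girardin and Matano \cite{GGM} and Lam, Nadin and Yu \cite{LNY} showed that a moving patch acts through a principal eigenvalue, and our speed formula has the same form as theirs. In those two papers the habitat is prescribed. Here it is one of the unknowns, $B$ acts back on it, and its effect on $B$ is described by a non-self-adjoint system.

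The results have two main features.
\begin{itemize}
\item \textbf{A sharp criterion for independence.} For $s<1$, both alleles keep their Fisher speeds if and only if $\sqrt s+\sqrt{\kappa(r)}\le1$. The eigenvalue $\kappa(r)$ is positive for every $r$, and $\kappa(r)\sim r^{-2}$ as $r\to\infty$.
\item \textbf{Hitchhiking at a distance.} When the criterion fails, $B$ can be accelerated by $A$ even though the distance between the fronts grows linearly. The speed of $B$ is then given by an exact formula. For $s$ close to $1$ and large $r$, the two fronts lock.
\end{itemize}

\textbf{Outline of the paper:} Section \ref{Sec:Pre} states the results. Section \ref{Sec:Red} derives the linear system satisfied by $B$, and Section \ref{Sec:Front} identifies the front of $A$. Section \ref{Sec:Speed} computes the speeds. Section \ref{Sec:r} estimates $\kappa(r)$ and proves the criterion. Section \ref{Sec:Push} gives an example of nonlinear speed selection.

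\section{Preliminary}\label{Sec:Pre}

Throughout, $0<s\le1$ and $r>0$, and the initial data satisfy the following condition.
\begin{itemize}
\item[(IC)] $p_0,q_0,u_0$ are continuous and compactly supported, $p_0\not\equiv0$, $q_0\not\equiv0$, and $u_0$, $p_0-u_0$, $q_0-u_0$, $1-p_0-q_0+u_0$ are nonnegative.
\end{itemize}
By the maximum principle the four gamete frequencies stay nonnegative. The solution is therefore global and classical, and $p,q,u>0$ for $t>0$. Define
\[
\overline c_A=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{x\ge ct}p=0\Big\},\qquad
\underline c_A=\sup\Big\{c>0:\liminf_{t\to\infty}\inf_{0\le x\le ct}p>0\Big\},
\]
and write $c_A$ when they agree. The speeds $\overline c_B,\underline c_B,c_B$ are defined with $q$ in place of $p$. Leftward speeds follow by reflection.

Let $U$ be the minimal Fisher wave,
\[
U''+2U'+U(1-U)=0,\qquad U(-\infty)=1,\quad U(0)=\tfrac12,\quad U(+\infty)=0.
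\]
Recall that $U'<0$ and that $U'/U\to-1$ at $+\infty$. Set
\[
N(p)=\begin{pmatrix}0&1-p\\ p&1-r-2p\end{pmatrix}.
\]
Vector inequalities are understood componentwise. Since the off-diagonal entries of $N(U)$ are positive, the problem
\[
\Phi_R''+N(U)\Phi_R=\kappa_R\Phi_R\ \text{ in }(-R,R),\qquad\Phi_R(\pm R)=0,
\]
has a principal eigenvalue $\kappa_R$ with a positive eigenfunction. It increases with $R$. Moreover, $\kappa_R\le\lambda$ whenever some $\Psi>0$ satisfies $\Psi''+N(U)\Psi\le\lambda\Psi$ on $[-R,R]$. The choice $\Psi=(1,1)$ gives $\kappa_R\le1$. We define
\[
\kappa=\kappa(r)=\lim_{R\to\infty}\kappa_R,\qquad \mu_*=1-\sqrt\kappa,\qquad
\bar\kappa(r)=\begin{cases}1-r,&r\le\frac12,\\[2pt] \frac1{4r},&r\ge\frac12.\end{cases}
\]
Comparing $\kappa_R$ with the Dirichlet eigenvalues of the two diagonal operators on $(R/2,R)$ gives
\begin{equation}\label{eq:kappa0}
\kappa\ge\max\{0,1-r\}.
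\end{equation}
When $s+\kappa<1$, we put
\[
c_*=\begin{cases}2\sqrt s,&\sqrt s\le\mu_*,\\ \mu_*+s/\mu_*,&\sqrt s>\mu_*,\end{cases}
\qquad
\rho(\xi)=\max_{0\le\mu\le\mu_*}(\mu\xi-\mu^2-s).
\]
Then $c_*<2$, and $c_*$ is the unique positive zero of the increasing function $\rho$. Finally, let
\[
\sigma=1+s-r,\qquad X(t)=2t-\tfrac32\log t.
\]

The first theorem decides when the two speeds are independent.

\begin{theorem}\label{thm:main}
Assume {\rm(IC)}. Then $\underline c_A\ge2$ and $\underline c_B\ge2\sqrt s$. If $s<1$, then
\[
c_A=2\ \text{ and }\ c_B=2\sqrt s\qquad\Longleftrightarrow\qquad\sqrt s+\sqrt{\kappa(r)}\le1,
\]
and $\overline c_B>2\sqrt s$ when this condition fails.
\end{theorem}

The next two theorems give the speeds of separated fronts and of joint fronts.

\begin{theorem}\label{thm:sep}
Assume {\rm(IC)}.
\begin{itemize}
\item[(i)] If $\overline c_B<2$, then $s+\kappa<1$, $c_A=2$ and $c_B=c_*$. Moreover,
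\begin{equation}\label{eq:WKB}
\lim_{t\to\infty}-\frac1t\log q(t,\xi t)=\max\{\rho(\xi),0\}\qquad\text{for }0<\xi<2.
\end{equation}
\item[(ii)] If $s+\bar\kappa<1$, then $\overline c_B<2$.
\item[(iii)] Let $s+\kappa<1$, and fix $p_0$ and a bounded interval $I$. There is $\delta>0$ such that $\overline c_B<2$ whenever $q_0\le\delta\mathbf 1_I$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:joint}
Assume {\rm(IC)}.
\begin{itemize}
\item[(i)] If $r\le s$, then $\underline c_A,\underline c_B\ge2\sqrt\sigma$. If also $r\le(1+s)/3$, then $c_A=c_B=2\sqrt\sigma$.
\item[(ii)] If $r>2s/(2-s)$, then $c_A=2$ and $\overline c_B\le2$. If also $s+\kappa\ge1$, then $c_B=2$. If the last inequality is strict, both fronts are located at $X(t)+O(1)$:
\[
\liminf_{t\to\infty}\inf_{0\le x\le X(t)}\min\{p,q\}>0,\qquad
\lim_{L\to\infty}\limsup_{t\to\infty}\sup_{x\ge X(t)+L}(p+q)=0.
\]
\end{itemize}
\end{theorem}

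\begin{corollary}\label{cor:class}
Assume {\rm(IC)} and $\min\{s,r\}\le\frac12$. Then
\[
(c_A,c_B)=\begin{cases}
(2\sqrt\sigma,\ 2\sqrt\sigma),&r\le s,\\
(2,\ \mu_*+s/\mu_*),&r>s\text{ and }\sqrt s>\mu_*,\\
(2,\ 2\sqrt s),&r>s\text{ and }\sqrt s\le\mu_*.
\end{cases}
\]
\end{corollary}

The thresholds depend on recombination as follows.

\begin{theorem}\label{thm:kappa}
The function $\kappa(r)$ is nonincreasing and satisfies
\[
\kappa\le\bar\kappa,\qquad 4\kappa+2\sqrt\kappa\ge\frac1{1+r},\qquad\lim_{r\to\infty}r\sqrt{\kappa(r)}=1.
\]
In particular, $\kappa>0$ for every $r$, and $\kappa=1-r$ for $r\le\frac12$.
\end{theorem}

The linearization of \eqref{eq:main} at $0$ spreads at speed $2\sqrt{\max\{1,\sigma\}}$. The last result shows that the nonlinear system can be faster.

\begin{theorem}\label{thm:push}
Assume {\rm(IC)}, $s=r=1$ and $p_0=q_0$. Then $\underline c_A=\underline c_B>2$.
\end{theorem}

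\begin{remark}
(i) \textbf{Loose linkage.} In the original units and for $r_0\gg s_A$, the speeds of two unequal alleles are independent exactly when $s_A-s_B\ge(2+o(1))s_A^2/r_0$. A sufficiently rare allele $B$ falls behind $A$ exactly when $s_A-s_B>(1+o(1))s_A^3/r_0^2$.

(ii) \textbf{The Hamilton-Jacobi limit.} The right side of \eqref{eq:WKB} is a viscosity solution of $\min\{\varrho,\varrho-\xi\varrho'+|\varrho'|^2+s\}=0$ in $(0,2)$, with $\varrho(0)=0$ and $\varrho(2)=1-s-\kappa$. Linkage enters only through this boundary value. We prove the limit by direct comparison.

(iii) \textbf{What is not proved.} Suppose $s>\frac12$, $r>(1+s)/3$ and $4r(1-s)\le1$. In this region we determine both speeds for arbitrary data only when Theorem \ref{thm:joint}(ii) gives $c_B=2$. Theorem \ref{thm:push} shows that linear formulas cannot cover the whole region. Theorem \ref{thm:main} has no such restriction.
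\end{remark}

\section{Reduction to a shifting habitat}\label{Sec:Red}

Write $\cL=\partial_t-\partial_{xx}$ and $m=p+sq$. Then \eqref{eq:main} reads
\begin{equation}\label{eq:form}
\cL p=p+su-mp,\qquad\cL q=sq+u-mq,\qquad\cL u=\sigma u+rpq-mu.
\end{equation}
The letter $C$ denotes positive constants that may change from line to line. By parabolic estimates, translates of solutions by points $(t_n,x_n)$ with $t_n\to\infty$ converge in $C^{1,2}_{\rm loc}$, along a subsequence, to an entire solution. A solution defined for all $t\le0$ is called ancient. All solutions considered have nonnegative gamete frequencies.

The disequilibrium can be eliminated by the change of unknowns
\[
h=u/r,\qquad f=p+sh,\qquad g=q+h.
\]
Note that $p\le f\le(1+1/r)p$ and $q\le g\le(1+1/r)q$.

\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{eq:lin}
\cL f=(1-p)f+s^2(1-q)h,\qquad
\cL\binom gh=s(1-q)\binom gh+N(p)\binom gh.
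\end{equation}
In particular, $\cL f\ge f(1-f)$ and $\cL g\ge sg(1-g)$. Also $0\le\cL F\le2F$ for $F=f,g$.
\end{lemma}

\begin{proof}
The third equation of \eqref{eq:main} is $\cL h=s(1-q)h+(1-p)h-D$. Adding $s$ times this to the equation for $p$ cancels $D$, and so does adding it to the equation for $q$. This gives the equations for $f$ and $g$. The one for $h$ follows from $D=rh-p(g-h)$. The inequalities follow from $p,sh\le f$ and $q,h\le g$.
\end{proof}

Thus, for given $p$ and $q$, the pair $(g,h)$ solves a linear cooperative system. Moreover, $F=f,g$ solves a scalar linear equation with a bounded potential. By the parabolic Harnack inequality, for every $L\ge1$ there is $C_L$ such that
\begin{equation}\label{eq:Harnack}
F(t',x')\ge C_L^{-1}F(t,x)\qquad\text{if }t\ge1,\quad L^{-1}\le t'-t\le L,\quad|x'-x|\le L.
\end{equation}

\begin{lemma}\label{lem:ray}
Let $(F,\alpha)=(f,1)$ or $(g,s)$.
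\begin{itemize}
\item[(i)] For $\ep,c_0>0$ there is $C$ such that, for $t,\tau\ge1$, $x\in\R$ and $|c|\le c_0$,
\[
F(t+\tau,x+c\tau)\ge C^{-1}\min\big\{1,\ F(t,x)e^{(\alpha-c^2/4-\ep)\tau}\big\}.
\]
In particular, $\underline c_A\ge2$ and $\underline c_B\ge2\sqrt s$.
\item[(ii)] Let $x(t)$ be continuous with $x(t)/t\to c_1>0$. If $F(t,x(t))\ge C^{-1}$ for large $t$, then $F$ is bounded below by a positive constant on $0\le x\le x(t)$ for large $t$. If instead $F(t,x(t))\ge C^{-1}e^{-\ell t}$ for large $t$, with $\ell>0$, then the lower speed of the corresponding allele is at least $\alpha c_1/(\alpha+\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $R$ with $\pi^2/(4R^2)\le\ep/2$, and put $k_0=\frac\ep2e^{-c_0R/2}$. At the point $(t+\tau,x+c\tau+y)$, $|y|\le R$, consider the function
\[
k(\tau)e^{-cy/2}\cos\frac{\pi y}{2R},\qquad k(\tau)=\min\big\{k_0,\ \eta F(t,x)e^{(\alpha-c^2/4-\ep)\tau}\big\}.
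\]
Take $\eta>0$ so small that $\eta\sup F\le k_0$. Then $k'\le(\alpha-c^2/4-\ep)k$, and the function is at most $\ep/2$. Hence it is a subsolution of $\cL F=\alpha F(1-F)$. By \eqref{eq:Harnack} it lies below $F$ at $\tau=1$ if $\eta$ is small, independently of $t,x,c$. The comparison principle gives the estimate. Taking $(t,x)=(1,0)$ gives the bounds on the speeds.

(ii) By (i), $F(t,0)$ is bounded below for large $t$. Since $\cL F\ge0$, the first assertion follows from the minimum principle. For the second, take $0<\theta<\alpha/(\alpha+\ell)$ and apply (i) with $c=0$, starting from $(\theta t,x(\theta t))$. This bounds $F(t,x(\theta t))$ from below, and the first assertion applies.
\end{proof}

\begin{lemma}\label{lem:fix}
Consider an ancient solution of \eqref{eq:main} with $\inf p>0$. If $s<1$, then $p\equiv1$. If $s\le1$ and $\inf q>0$, then $u\equiv1$.
\end{lemma}

\begin{proof}
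Since $D=(1-p)u-p(q-u)\ge-p(1-p)$, we have $\cL p\ge(1-s)p(1-p)$. Comparison with the logistic equation proves the first assertion.

For the second, translate along a minimizing sequence of $g$. The limit is an ancient solution for which $g$ attains its infimum at $(0,0)$. By the strong maximum principle its $g$ is constant, so $s(1-q)g+(1-p)h=0$. Hence $q=1$, then $u=p>0$, and then $p=1$. Thus the original solution has $\inf g=1+1/r$, which forces $u\equiv1$.
\end{proof}

By Lemmas \ref{lem:ray}(i) and \ref{lem:fix}, $u\to1$ uniformly on $0\le x\le ct$ for $c<\min\{\underline c_A,\underline c_B\}$. The next bound holds whatever the shape of $p$.

\begin{lemma}\label{lem:apriori}
We have $\overline c_B\le2\sqrt{s+\bar\kappa}$.
\end{lemma}

\begin{proof}
It suffices to prove $q\le Ce^{(s+\bar\kappa)t}e^{t\partial_{xx}}q_0$. If $r\le\frac12$, then $N(p)\binom21\le(1-r)\binom21$ for all $p\in[0,1]$. The bound then follows from \eqref{eq:lin} by comparison.

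If $r\ge\frac12$, put $\vartheta=h/q\in[0,1/r]$ and $n=qe^{\vartheta}$. Then $q\le n\le e^{1/r}q$, and $n$ is a convex function of $(q,h)$. Using $D=q(r\vartheta-p)$, we obtain
\[
\cL n\le e^\vartheta\big[(1-\vartheta)\cL q+\cL h\big]
=s(1-q)n+e^\vartheta\big[(1-p)h-\vartheta D\big]
=s(1-q)n+\vartheta(1-r\vartheta)n.
\]
Hence $\cL n\le(s+\frac1{4r})n$, and the bound follows.
\end{proof}

\section{The leading front}\label{Sec:Front}

We use two published facts about the equation $\cL P=P(1-P)$.
\begin{itemize}
\item[(K1)] Suppose $0\le P(0,\cdot)\le1$ is nontrivial and vanishes for large $x$. Then there is a bounded function $\beta(t)$ such that $\sup_{x\ge0}|P(t,x)-U(x-X(t)+\beta(t))|\to0$. See \cite{Bramson} and \cite[Theorem 1.2]{HNRR}. Also $P\to1$ locally uniformly \cite{AW}.
\item[(K2)] An entire solution with $U(x-2t+\beta_0)\le P\le U(x-2t-\beta_0)$ equals $U(x-2t+\beta)$ for some $|\beta|\le\beta_0$. See \cite[Theorem 3.5]{BH} and \cite[Lemma 4.1]{HNRR}.
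\end{itemize}
Fix $x_0>0$ to the right of the supports of the initial data. Let $P_-$ and $P_+$ be the solutions of $\cL P=P(1-P)$ with data $p_0$ and $\mathbf 1_{x\le x_0}$. Lemma \ref{lem:id} gives $f\ge P_-$, so
\begin{equation}\label{eq:plow}
p\ge\frac r{1+r}P_-.
\end{equation}
We have a matching upper bound in two situations.

\begin{lemma}\label{lem:pup}
\begin{itemize}
\item[(i)] If $r>2s/(2-s)$, then $p+q\le KP_+$ for some $K$.
\item[(ii)] Let $r>s$, $0<c'<2$, $K_0,\delta_0>0$ and $0<t_1\le\infty$. Suppose that
\begin{equation}\label{eq:small}
q(t,x)\le K_0e^{-\delta_0t}\qquad\text{for }x\ge c't,\quad0\le t\le t_1.
\end{equation}
Then $p\le KP_+$ for $t\le t_1$, where $K$ depends only on $r,s,c',K_0,\delta_0,x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $v=p-u$, $w=q-u$, $a=2r/(r-s)$ and $\zeta=au+v+w$. Then $\zeta\ge p+q$, and the hypothesis says that $sa<4$. By \eqref{eq:form},
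\[
\cL\zeta=\zeta-(1-s)w+sa\,pq-m\zeta.
\]
Using $w\ge w(u+v+w)$ and expanding, we get
\[
\cL\zeta-\zeta\le-au^2-v^2-w^2+(sa-2)vw-2uw-(1+s+a-sa)uv.
\]
The right side is at most $-\ep\zeta^2$ for some $\ep>0$. Hence $\zeta\le KP_+$ with $K=\max\{a,1/\ep\}$.

(ii) Put $\zeta=(1-s/r)p+(s/r)u$, so that $(1-s/r)p\le\zeta\le p$. By \eqref{eq:form},
\[
\cL\zeta=\zeta+spq-m\zeta\le\zeta(1-\zeta)+Cq\zeta.
\]
In the region $x\ge c't$, $t\le t_1$, the function $K_1\exp\big(CK_0\int_0^te^{-\delta_0\tau}d\tau\big)P_+$ is a supersolution for every $K_1\ge1$. Since $P_+$ is bounded below by a positive constant on $x\le c't$, we can choose $K_1$ so that this function exceeds $1$ there. It also dominates $\zeta$ at $t=0$. The comparison principle concludes the proof.
\end{proof}

\begin{lemma}\label{lem:shape}
Fix $p_0$, $x_0$ and $K\ge1$. There is $\beta_0$ with the following property. Let $t_n\to\infty$, and let $(p_n,q_n,u_n)$ be solutions with $p_n(0,\cdot)=p_0$ such that
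\[
p_n\le KP_+\ \text{ for }t\le t_n,\qquad q_n(t_n,X(t_n))\to0.
\]
Then, along a subsequence and for some $|\beta|\le\beta_0$,
\[
(p_n,q_n)(t_n+\tau,X(t_n)+x)\to(U(x-2\tau+\beta),0)\qquad\text{locally uniformly}.
\]
If $s<1$, the convergence of $p_n$ is uniform for $-T\le\tau\le0$, $x\ge-X(t_n)$, for every $T$.
\end{lemma}

\begin{proof}
Pass to an entire limit. Its function $g$ vanishes at $(0,0)$ and satisfies $0\le\cL g\le2g$, so it vanishes identically. Hence the limit $P$ of $p_n$ solves $\cL P=P(1-P)$. By (K1) and \eqref{eq:plow}, there is a constant $\beta_1$, depending only on $P_\pm$, such that
\[
\frac r{1+r}U(x-2\tau+\beta_1)\le P\le KU(x-2\tau-\beta_1)\qquad\text{for }\tau\le0.
\]

We remove the prefactors by a variant of the Fife--McLeod construction \cite{FM}. Choose $\Gamma$ with $\Gamma|U'|/U+U\ge\frac12$ on $\R$. Let $k'=\frac12k(1-k)$ and $b'=\Gamma(1-k)$. The function $V=k(\tau)U(x-2\tau+b(\tau))$ satisfies
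\[
\cL V-V(1-V)=(1-k)\Big(\frac12-\Gamma\frac{|U'|}U-U\Big)V.
\]
So $V$ is a subsolution if $k<1$ and a supersolution if $k>1$. If $k(\tau_0)=k_0$, then $k\to1$ and the total variation of $b$ is $2\Gamma|\log k_0|$. Take $k_0=r/(1+r)$ and $k_0=K$, and let $\tau_0\to-\infty$. This traps $P$ between two fixed shifts of $U(x-2\tau)$, and (K2) applies.

It remains to prove uniformity. For large positive $x$, it follows from $p_n\le KP_+$ and (K1). Now let $-X(t_n)\le x_n\to-\infty$ and $\tau_n\in[-T,0]$. By \eqref{eq:plow} and (K1), any limit of the translates by $(t_n+\tau_n,X(t_n)+x_n)$ has $p\ge r/(1+r)$. By Lemma \ref{lem:fix} it has $p\equiv1$.
\end{proof}

\section{Explicit formulas for the spreading speeds}\label{Sec:Speed}

\subsection{Tight linkage}

\begin{proof}[Proof of Theorem \ref{thm:joint}(i)]
\textbf{Step 1.} We prove the lower bound. Let $r\le s$, so that $\sigma\ge1$. Put $\theta=1/(1+t)$ and $W=\theta p-u$. By \eqref{eq:form},
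\[
\cL W=(1-m)W+\theta'p+s\theta u-(\sigma-1)u-rpq.
\]
Where $W>0$ we have $\theta'p+s\theta u\le(\theta'+\theta^2)p=0$, so $\cL W\le W$ there. Hence $W\le Ce^{2t-x}$. Similarly, $\widetilde W=\theta q-u$ satisfies
\[
\cL\widetilde W=(s-m)\widetilde W+\theta'q+\theta u-(\sigma-s)u-rpq,
\]
and so $\widetilde W\le Ce^{2t-x}$. It follows that $m\le2(1+t)(u+Ce^{2t-x})$.

Let $\ep>0$, $c=2\sqrt\sigma+\ep>2$ and $\ell=c^2/4-\sigma+\ep$. Choose $R$ with $\pi^2/(4R^2)\le\ep/2$. In the strip $|y|\le R$, where $y=x-ct$, we have
\[
\cL u\ge\big(\sigma-o(1)-2(1+t)u\big)u\qquad\text{as }t\to\infty.
\]
For large $t$ and $0<\eta\le1$, the function $\eta e^{-\ell t-cy/2}\cos(\pi y/2R)$ is a subsolution of this inequality. Taking $\eta$ small gives $u(t,ct)\ge C^{-1}e^{-\ell t}$. Apply Lemma \ref{lem:ray}(ii) to $f$ and $g$, and let $\ep\to0$. Since $\ell\to0$, we get $\underline c_A,\underline c_B\ge2\sqrt\sigma$.

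\textbf{Step 2.} Suppose in addition that $3r\le1+s$. Fix $\gamma>\sigma$ and set
\[
n=\max\Big\{u,\ \frac{\gamma-1}sp,\ (\gamma-s)q\Big\}.
\]
Where the second entry is the largest, $\cL p\le p+su\le\gamma p$. Where the third is the largest, $\cL q\le sq+u\le\gamma q$. Where the first is the largest,
\[
\cL u=\sigma u+pq\Big(r-\frac uq-\frac{su}p\Big)\le\sigma u+pq\,(r+1+s-2\gamma)\le\gamma u,
\]
because $r+1+s-2\sigma=3r-1-s\le0$. Thus $\cL n\le\gamma n$ in the viscosity sense, and both upper speeds are at most $2\sqrt\gamma$. Let $\gamma\downarrow\sigma$.
\end{proof}

\subsection{The weaker allele along the leading front}

We first bound $B$ from below at the position of the front of $A$. The contradiction argument is of the kind used in uniform persistence theory; see for instance \cite{DGM}.

\begin{lemma}\label{lem:lower}
Suppose $p\le KP_+$ for all $t\ge0$. For every real $\ell>1-s-\kappa$ there is $C$ such that
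\[
j(t):=g(t,X(t))\ge C^{-1}\min\{1,e^{-\ell t}\}\qquad\text{for }t\ge1.
\]
\end{lemma}

\begin{proof}
Fix $R$ and $\ep>0$ with $\omega:=s+\kappa_R-1-\ep>-\ell$. We claim that for $T$ large there are $\delta,t_*>0$ such that
\[
j(t)\ge\min\{\delta,\ e^{-\ell T}j(t-T)\}\qquad\text{for }t\ge t_*.
\]
The lemma follows from this by iteration.

If the claim fails for some $T\ge3$, there are $t_n\to\infty$ with $j(t_n)\to0$ and $j(t_n)<e^{-\ell T}j(t_n-T)$. Let $\beta$ be given by Lemma \ref{lem:shape}, and put
\[
y=x-X(t_n)-2(t-t_n)+\beta.
\]
Then $p-U(y)\to0$ and $q\to0$ on bounded sets of $(t-t_n,y)$. In the rest of the proof $n$ is large, and $C$ is independent of $n$ and $T$.

By \eqref{eq:Harnack}, $g\ge C^{-1}j(t_n-T)$ for $|y|\le R+1$ and $t_n-T+1\le t\le t_n-T+2$. On the same set $p\ge C^{-1}$. Since $\cL h\ge pg-(1+r)h$, Duhamel's formula gives $h\ge C^{-1}j(t_n-T)$ for $|y|\le R$ at time $t_n-T+2$.

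The function $V=e^{\omega(t-t_n+T)-y}\Phi_R(y)$ satisfies
\[
\cL V=(s-\ep)V+N(U)V\qquad\text{for }|y|<R.
\]
By the Hopf lemma, the ratio of the two components of $\Phi_R$ is bounded above and below. So for large $n$, $V$ is a subsolution of the linear system for $(g,h)$ in \eqref{eq:lin} on $[t_n-T,t_n]$. By comparison, $(g,h)\ge C^{-1}j(t_n-T)V$ from time $t_n-T+2$ to time $t_n$.

Evaluate this at $t=t_n-1$, $y=0$, and use \eqref{eq:Harnack} again. We obtain $j(t_n)\ge C^{-1}e^{\omega T}j(t_n-T)$. This is a contradiction once $e^{(\omega+\ell)T}>C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}(ii)]
The upper bounds follow from Lemma \ref{lem:pup}(i) and (K1). The lower bounds for $p$ follow from \eqref{eq:plow} and (K1). If $s+\kappa\ge1$, Lemma \ref{lem:lower} holds for every $\ell>0$, and Lemma \ref{lem:ray}(ii) gives $\underline c_B\ge2$. If $s+\kappa>1$, we may take $\ell=0$ and use the first assertion of Lemma \ref{lem:ray}(ii).
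\end{proof}

For the upper bound on $B$ we need a supersolution with controlled tails. Each component of $\Phi_R$ is positive and satisfies $-\phi''+C\phi\ge0$. Its logarithmic derivative is therefore bounded on $[-R+1,R-1]$, uniformly in $R$. Normalize $|\Phi_R(0)|=1$ and let $R\to\infty$. This gives a nonzero nonnegative solution of
\begin{equation}\label{eq:Phi}
\Phi''+N(U)\Phi=\kappa\Phi\qquad\text{on }\R.
\end{equation}
Both of its components are positive, since the system is irreducible.

\begin{lemma}\label{lem:Psi}
Let $\lambda>\kappa$ and $\ep>0$. There is a continuous $\Psi$ such that $\Psi''+N(U)\Psi\le(\lambda+\ep)\Psi$ in the viscosity sense, and both components of $\Psi(y)$ lie between two positive multiples of $\min\{1,e^{\sqrt\lambda y}\}$.
\end{lemma}

\begin{proof}
Let $E$ be smooth and positive, with $E=e^{\sqrt\lambda y}(1+r,1)$ for $y\le-1$ and $E=(1,\ep/2)$ for $y\ge1$. By direct computation and \eqref{eq:kappa0},
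\[
N(1)\binom{1+r}1=0,\qquad N(0)\binom1{\ep/2}\le\Big(\lambda+\frac\ep2\Big)\binom1{\ep/2}.
\]
Hence $E$ satisfies the required differential inequality for $|y|\ge R$, if $R$ is large. The function $\Phi$ satisfies it strictly everywhere. So $\Phi+\eta E$ satisfies it on $\R$ for small $\eta>0$. Choose $K>\eta$ with $KE>\Phi+\eta E$ on $[-R,R]$. Since the system is cooperative, the componentwise minimum $\Psi=\min\{\Phi+\eta E,KE\}$ is a supersolution. It lies between $\eta E$ and $KE$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $s<1$ and $r>s$, and assume \eqref{eq:small}. For $0<\mu<\mu_*$ and $\ep>0$,
\[
g(t,x)\le Ce^{-\mu x+(s+\mu^2+3\ep)t}\qquad\text{for }x\ge0,\quad0\le t\le t_1.
\]
For fixed $p_0,x_0,c',K_0,\delta_0$, the constant $C$ does not depend on $t_1$, $q_0$ or $u_0$.
\end{lemma}

\begin{proof}
Take $\Psi$ from Lemma \ref{lem:Psi} with $\lambda=(1-\mu)^2>\kappa$. Both components of $Z(y)=e^{-y}\Psi(y)$ are comparable to
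\[
\Theta(y)=\min\{e^{-y},e^{-\mu y}\},
\]
and $Z''+2Z'+N(U)Z\le(\lambda-1+\ep)Z$. Put $\omega=s+\lambda-1+2\ep$, so that $\omega+2\mu=s+\mu^2+2\ep>0$. For $t\ge1$ define
\[
J(t)=\max\Big\{e^{-\mu X(t)},\ \sup_{x\ge0}\frac{g(t,x)}{\Theta(x-X(t))}\Big\}.
\]
Since $\cL g\le2g$, we have $g\le Ce^{3t-x}$. Hence $J$ is bounded on bounded time intervals, uniformly in $q_0,u_0$.

Fix $T,\ep'>0$. By Lemmas \ref{lem:pup}(ii) and \ref{lem:shape} and an argument by contradiction, there is $t_*$, independent of $t_1,q_0,u_0$, with the following property. For each $t\in[t_*,t_1]$ there is $|\beta|\le\beta_0$ such that
\[
|p(t',x)-U(y)|\le\ep'\quad\text{for }t-T\le t'\le t,\ x\ge0,\qquad y:=x-X(t)-2(t'-t)+\beta.
\]
We enlarge $t_*$ so that also $t-T\ge1$ and $|X(t)-X(t-T)-2T|\le1$ for $t\ge t_*$.

The components of $Z$ are comparable to each other. So if $\ep'$ is small,
\[
V=C_1J(t-T)\,e^{\omega(t'-t+T)}Z(y)
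\]
is a supersolution of the linear system for $(g,h)$ in this region. We choose $C_1$ large, independently of $t$ and $T$. Then $V\ge(g,h)$ at $t'=t-T$, because $h\le g$ and bounded shifts change $\Theta$ by a bounded factor. The same inequality holds at $x=0$. Indeed, there each component of $V$ is at least $C^{-1}C_1e^{(\omega+2\mu)(t'-t+T)}$, whereas $h\le g\le1+1/r$.

By comparison, $(g,h)\le V$ at $t'=t$. Also $e^{-\mu X(t)}\le Ce^{\omega T}e^{-\mu X(t-T)}$, since $\omega>-2\mu$. Therefore
\[
J(t)\le C_2e^{\omega T}J(t-T)\qquad\text{for }t_*\le t\le t_1,
\]
with $C_2$ independent of $T$. Choose $T$ with $C_2\le e^{\ep T}$ and iterate to get $J(t)\le Ce^{(\omega+\ep)t}$. Since $\Theta(x-X(t))\le e^{-\mu x+2\mu t}$, the lemma follows. For $t\le1$ it follows from $g\le Ce^{3t-x}$.
\end{proof}

\subsection{Separated fronts}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
(i) Suppose $\overline c_B<2$. Lemma \ref{lem:ray}(i) gives $s<1$, and Theorem \ref{thm:joint}(i) gives $r>s$.

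\textbf{Step 1.} We show that \eqref{eq:small} holds with $t_1=\infty$. Choose $\overline c_B<c''<c'<2$ and $\delta_0>0$ with $c''(1+2\delta_0/s)\le c'$. Suppose $g(t,x)\ge e^{-\delta_0t}$ for some large $t$ and some $x\ge c't$. Lemma \ref{lem:ray}(i) with $c=0$, $\ep=s/2$ and $\tau=2\delta_0t/s$ gives $g(t+\tau,x)\ge C^{-1}$. But $x\ge c''(t+\tau)$, so this is impossible for large $t$.

\textbf{Step 2.} By Lemma \ref{lem:pup}(ii), $p\le KP_+$, and so $c_A=2$. If $s+\kappa\ge1$, Lemmas \ref{lem:lower} and \ref{lem:ray}(ii) would give $\underline c_B\ge2$. Hence $s+\kappa<1$.

\textbf{Step 3.} Lemma \ref{lem:upper} gives, for $\xi>0$ and every $\ep>0$,
\[
\sup_{x\ge\xi t}g(t,x)\le Ce^{-(\rho(\xi)-\ep)t}.
\]
We claim that, conversely, for $0<\xi<2$ and large $t$,
\begin{equation}\label{eq:path}
g(t,\xi t)\ge C^{-1}\min\{1,e^{-(\rho(\xi)+\ep)t}\}.
\end{equation}
If $\xi\le2\mu_*$, then $\rho(\xi)=\xi^2/4-s$, and we apply Lemma \ref{lem:ray}(i) from the point $(1,0)$.

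If $2\mu_*<\xi<2$, put $\theta=(\xi-2\mu_*)/(2-2\mu_*)\in(0,1)$. Apply Lemma \ref{lem:ray}(i) along the segment from $(\theta t,X(\theta t))$ to $(t,\xi t)$, whose velocity tends to $2\mu_*$. Bound the starting value by Lemma \ref{lem:lower}. Up to an arbitrarily small error, the resulting exponent is
\[
\theta(1-s-\kappa)+(1-\theta)(\mu_*^2-s)=\mu_*\xi-\mu_*^2-s=\rho(\xi).
\]
This proves \eqref{eq:path}. The two bounds give \eqref{eq:WKB}. Together with Lemma \ref{lem:ray}(ii), they give $c_B=c_*$.

(ii) This is Lemma \ref{lem:apriori}.

(iii) We have $s<1$ and $r>s$ by \eqref{eq:kappa0}. Take $x_0$ to the right of $I$ and of the support of $p_0$. Since $c_*<2$, we can choose $\mu\in(0,\mu_*)$, $c'<2$ and $\ep,\delta_0>0$ such that
\[
-\mu c'+s+\mu^2+3\ep\le-2\delta_0.
\]
Let $t_1>0$ be maximal such that \eqref{eq:small} holds with $K_0=2$. Lemma \ref{lem:upper} gives $q\le Ce^{-2\delta_0t}$ for $x\ge c't$, $t\le t_1$, with $C$ independent of $t_1,q_0,u_0$.

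Choose $t_2$ with $Ce^{-\delta_0t_2}\le1$. For $t\le t_2$ we have $q\le(1+1/r)e^{2t_2}\delta$, which is at most $e^{-\delta_0t_2}$ if $\delta$ is small. Thus \eqref{eq:small} holds up to $t_1$ with $K_0=1$. By continuity $t_1=\infty$, and $\overline c_B\le c'<2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Let $\min\{s,r\}\le\frac12$. If $r\le s$, then $r\le\frac12$, so $3r\le1+r\le1+s$ and Theorem \ref{thm:joint}(i) applies. If $r>s$, then $s\le\frac12$, so $s+\bar\kappa<1$ and Theorem \ref{thm:sep} applies.
\end{proof}

\section{Effects of recombination on spreading speeds}\label{Sec:r}

We record two facts about $U$. Integrating its equation gives $\int_\R U(1-U)=2$. Next, $V=U'+U(1-U)$ satisfies $V'+V=-2UU'>0$, and $e^yV\to0$ as $y\to-\infty$. Hence $V\ge0$. Thus $\log\frac U{1-U}$ is $1$-Lipschitz, and
\begin{equation}\label{eq:U}
|U'|\le U(1-U),\qquad U(1-U)\ge\tfrac14\operatorname{sech}^2(y/2).
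\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
The entries of $N$ are nonincreasing in $r$, and hence so is $\kappa$. By Theorem \ref{thm:sep}(i) and (ii), $s+\kappa<1$ for every $0<s<1-\bar\kappa$. Thus $\kappa\le\bar\kappa$. With \eqref{eq:kappa0}, this gives $\kappa=1-r$ for $r\le\frac12$.

\textbf{Step 1.} Suppose that $\phi,k>0$, $\psi=kU\phi$ and $\phi''+(1-U)\psi=\lambda\phi$ on $\R$, where $0\le\lambda\le1$. The function $\gamma=\phi'/\phi$ satisfies $\gamma'\le\lambda-\gamma^2$ on all of $\R$. Hence $|\gamma|\le\sqrt\lambda\le1$, since otherwise it would blow up. Using the equation of $U$, we compute
\begin{multline}\label{eq:k}
\frac{\psi''+U\phi+(1-r-2U-\lambda)\psi}{U\phi}
=k''+2\Big(\gamma+\frac{U'}U\Big)k'+1\\
-k\Big[r+U+U(1-U)k-2(1-\gamma)\frac{|U'|}U\Big].
\end{multline}

\textbf{Step 2.} Apply this to the solution $\Phi=(\phi,\psi)$ of \eqref{eq:Phi}, for which the left side of \eqref{eq:k} vanishes. Suppose $k_0=\inf k<1/(1+r)$. There is a sequence of points along which $k\to k_0$, $k'\to0$ and $\liminf k''\ge0$. Along it, \eqref{eq:k} gives $1\le k_0(r+1)$, because $U+U(1-U)\le1$. This is a contradiction. Hence $k\ge1/(1+r)$, and
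\[
\phi''+\frac{U(1-U)}{1+r}\phi\le\kappa\phi.
\]
Multiply by $\zeta^2/\phi$, where $\zeta$ is a test function, and integrate by parts. By density,
\begin{equation}\label{eq:Rayleigh}
\kappa\int\zeta^2\ge\int\frac{U(1-U)}{1+r}\zeta^2-\int|\zeta'|^2\qquad\text{for all }\zeta\in H^1(\R).
\end{equation}
Let $\nu>0$ solve $\nu(\nu+1)=1/(1+r)$. The function $\zeta=\operatorname{sech}^\nu(y/2)$ satisfies
\[
\zeta''+\frac{\operatorname{sech}^2(y/2)}{4(1+r)}\zeta=\frac{\nu^2}4\zeta.
\]
So \eqref{eq:U} and \eqref{eq:Rayleigh} give $2\sqrt\kappa\ge\nu$, that is, $4\kappa+2\sqrt\kappa\ge1/(1+r)$. The choice $\zeta=e^{-|y|/r}$ gives $\kappa\ge(1+o(1))r^{-2}$ as $r\to\infty$.

\textbf{Step 3.} Let $r\ge5$ and $k=1/(r-4)$. Let $\phi>0$ be the $L^2$ ground state of $\phi''+kU(1-U)\phi=\lambda\phi$, which exists and has $\lambda>0$. Then
\[
\|\phi'\|_2^2+\lambda\|\phi\|_2^2\le2k\|\phi\|_\infty^2\le2k\|\phi\|_2\|\phi'\|_2\le\frac k{\sqrt\lambda}\big(\|\phi'\|_2^2+\lambda\|\phi\|_2^2\big),
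\]
so $\sqrt\lambda\le k\le1$. By \eqref{eq:U}, the bracket in \eqref{eq:k} is at least $r-4$. The right side of \eqref{eq:k} is therefore nonpositive. Thus $(\phi,kU\phi)$ is a positive supersolution, and $\sqrt\kappa\le\sqrt\lambda\le1/(r-4)$. With Step 2, this proves $r\sqrt\kappa\to1$.
\end{proof}

The next inequality places the whole independence region inside the range of Lemma \ref{lem:apriori}. This is why the criterion holds for all initial data.

\begin{lemma}\label{lem:gap}
For every $r>0$, we have $2\sqrt\kappa-\kappa>\bar\kappa$.
\end{lemma}

\begin{proof}
Put $z=\sqrt\kappa<1$. If $r\le\frac12$, then $\bar\kappa=z^2<2z-z^2$. If $\frac12<r\le\frac34$, then $z\ge\frac12$ by \eqref{eq:kappa0}, so $2z-z^2\ge\frac34>\bar\kappa$.

Let $r>\frac34$, and suppose that $2z-z^2\le\frac1{4r}$. Then $2z-z^2<\frac13$, so $z<\frac15$. Hence
\[
4z^2+2z=(2z-z^2)\frac{4z+2}{2-z}\le\frac1{4r}\cdot\frac{14}9<\frac1{1+r}.
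\]
This contradicts Theorem \ref{thm:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are in Lemma \ref{lem:ray}(i). If $\sqrt s+\sqrt\kappa\le1$, Lemma \ref{lem:gap} gives
\[
s\le1-(2\sqrt\kappa-\kappa)<1-\bar\kappa.
\]
By Theorem \ref{thm:sep}, $c_A=2$ and $c_B=c_*=2\sqrt s$.

Now let $s<1$ and $\sqrt s+\sqrt\kappa>1$. Either $\overline c_B\ge2>2\sqrt s$, or Theorem \ref{thm:sep}(i) applies. In the latter case $c_B=\mu_*+s/\mu_*>2\sqrt s$.
\end{proof}

\section{A front faster than the linear speed}\label{Sec:Push}

\begin{proof}[Proof of Theorem \ref{thm:push}]
By symmetry $p=q$. Hence
\[
\cL p=p-2p^2+u,\qquad\cL u=u-u^2+(p-u)^2\ge p^2-u.
\]
We write $y=x-2t$.

\textbf{Step 1.} We use the following sweeping principle. Let $I$ be a compact interval in $y$, let $a>0$, and let $H(y)\ge0$ be continuous. Let $F$ be a component of an ancient solution, with $\cL F\ge F-aF^2+H$ and $\inf F>0$ on $\{t\le0,\ y\in I\}$. Suppose that $V\in C^2(I)$ satisfies $V\le F$ on $\partial I$ and
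\[
V''+2V'+V-aV^2+H\ge0\qquad\text{where }V>0.
\]
Then $F\ge V$ on $I$.

Otherwise, the infimum $\theta$ of $F/V$ over $\{V>0,\ t\le0\}$ lies in $(0,1)$. After passing to a limit of time translates at fixed $y$, it is attained at an interior point of $I$. There $\cL(F-\theta V)\ge a\theta(1-\theta)V^2>0$, which is impossible at a minimum.

\textbf{Step 2.} We show that an ancient solution with $p=q\ge\frac12$ on $y\le0$ has $p\equiv1$. Since $\cL u+u\ge p^2$, we have $u\ge2\ep$ on $y\le0$ for some $\ep\in(0,\frac1{16}]$. Since $\cL u\ge0$, both $u$ and $p\ge u$ are bounded below by a positive constant on every half-line $y\le L$.

Apply Step 1 with $F=u$, $a=1$, $H=0$ and
\[
V=\ep e^{-y}\big(1+e^{-y/2}-y/L\big),\qquad0\le y\le2L.
\]
Indeed, $V''+2V'+V=\frac\ep4e^{-3y/2}\ge V^2$ where $V>0$. Letting $L\to\infty$ gives $u\ge\ep e^{-y}$ for $y\ge0$.

Next let $\Lambda\ge1$ and $z=y-\log(24\Lambda)$. Apply Step 1 with $F=p$, $a=2$, $H=\ep e^{-y}$ and
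\[
V=e^{-y}\Big(\Lambda\big(z-1+e^{-z/2}\big)-\frac\ep2z^2\Big),\qquad0\le z\le2\Lambda/\ep.
\]
This function is nonpositive at both endpoints. Where $V>0$, we have
\[
2V^2\le2\Lambda^2z^2e^{-2y}=\frac\Lambda{12}z^2e^{-y-z}\le\frac\Lambda4e^{-y-z/2}=V''+2V'+V+H.
\]
At $z=1$ we have $V\ge1/200$. As $\Lambda\ge1$ is arbitrary, $p\ge1/200$ for all $y\ge1+\log24$. Thus $\inf p>0$, and $p\equiv1$ by Lemma \ref{lem:fix}.

\textbf{Step 3.} Return to the Cauchy problem, and let
\[
Y(t)=\sup\{b:\ p(t,x)\ge\tfrac12\text{ for }0\le x\le2t+b\}.
\]
For large $t$, $Y$ is locally bounded, and $Y(t)\ge-t$ by the observation after Lemma \ref{lem:fix}. We claim that there is $T$ such that
\begin{equation}\label{eq:renewal}
Y(t)\ge1+\inf_{[t-T,t]}Y\qquad\text{for all large }t.
\end{equation}
If not, there are $t_n\ge2n$ with $Y(t_n)<b_n+1$, where $b_n=\inf_{[t_n-n,t_n]}Y$. Translate by $(t_n,2t_n+b_n)$ and pass to the limit. We obtain an ancient solution with $p\ge\frac12$ on $y\le0$, and with $p=\frac12$ at some point at time $0$. This contradicts Step 2.

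By \eqref{eq:renewal}, the infima of $Y$ over consecutive intervals of length $T$ increase by at least $1$. Hence $\underline c_A=\underline c_B\ge2+1/T$.
\end{proof}

\end{document}
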